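# The switched configuration model is asymptotically uniform up to nearly linear degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson proved that removing the loops and multiple edges of the configuration model by random switchings gives an asymptotically uniform simple graph, provided the degrees have bounded second moment and are $o(\sqrt n)$. We remove the second moment assumption. Let $N$ be the degree sum, and let $\mu$ and $\sigma^2$ be the mean and variance of the size-biased degree. When edges are inspected in random order, the total variation error is $O((\sigma^2+\mu\log N)/\sqrt N)$, and the term $\sigma^2/\sqrt N$ is optimal. For $d$-regular graphs this gives asymptotic uniformity, and a linear-time sampler, for all $d=o(n/\log^2 n)$.

## 1. Introduction

Let $d_1,\dots,d_n$ be positive integers with even sum $N$ and maximum $\Delta$. Let $G$ be a uniformly random simple graph with these degrees. Give each vertex $u$ a set of $d_u$ half-edges. A *configuration* is a perfect matching of the half-edges, viewed as a multigraph. The configuration model $G^*$ is a uniformly random configuration.

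An edge is *bad* if it is a loop or is parallel to another edge. To *switch* a bad edge $ab$, choose another edge with an orientation $ce$, uniformly among the $N-2$ possibilities, and replace $ab,ce$ by $ac,be$. Janson's *switched configuration model* $\widehat G$ is obtained from $G^*$ by switching bad edges until none is left. The definition leaves open the *rule* that selects the next bad edge. We allow the rule to be randomized and to depend on the past.

### Previous results

Janson [7, Theorem 2.1] proved that $d_{\rm TV}(\widehat G,G)\to0$ for every rule if
$$N=\Theta(n),\qquad \sum_u d_u^2=O(n),\qquad \Delta=o(\sqrt n).\tag{1}$$
Here the number of switchings is bounded in probability, and regular graphs must have bounded degree. I know of no extension beyond (1). See [8] for a recent application and [13] for the question of termination.

Other fast constructions reach larger degrees.

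- Gao and Wormald [6] generate $d$-regular graphs in linear expected time, with total variation error $o(1)$, for $d=o(\sqrt n)$.
- Arman, Gao and Wormald [1], building on [6, 10], sample exactly in expected time $O(nd+d^4)$ for $d=o(\sqrt n)$. They achieve linear time when $\Delta^4=O(N)$, and for certain power laws.
- Sequential algorithms in the style of Steger and Wormald [14] reach $d\le n^{1/2-\epsilon}$ for regular graphs [2], and $\Delta=O(N^{1/4}/\log N)$ in general [9].

To my knowledge, no linear-time asymptotically uniform sampler of regular graphs was known to pass degree $\sqrt n$. Markov chain methods apply more widely but have much larger time bounds. The preprint [11] gives mixing time at most $2n^8$ for every graphical sequence.

### New results

We use the **random inspection rule**. Initially every edge is *pending*. In each step, choose a pending edge uniformly at random.

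- If it is neither a loop nor parallel to an accepted edge, it becomes *accepted*.
- Otherwise it is bad, and we switch it. The other edge in the switching may be accepted or pending. Both new edges are pending.

The process stops when all edges are accepted. Put
$$\mu=\frac1N\sum_u d_u^2,\qquad \sigma^2=\frac1N\sum_u d_u(d_u-\mu)^2,\qquad \delta=\frac{\sigma^2+\mu\log N}{\sqrt N}.$$

**Theorem 1.** *There are absolute constants $C,\delta_0>0$ such that the following holds whenever $\delta\le\delta_0$. Under the random inspection rule, the expected number of switchings is at most $C\mu^2$, the expected number of steps is at most $CN$, and*
$$d_{\rm TV}(\widehat G,G)\le C\delta .$$
*In particular, for $d$-regular graphs the distance is $O(\sqrt{d/n}\,\log n)$, which tends to zero for $d=o(n/\log^2n)$.*

With a hash table each step takes constant expected time, so this is a linear-time sampler.

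In a smaller range the rule does not matter.

**Theorem 2.** *If $\sum_u d_u^3=o(N^{3/2})$, then $d_{\rm TV}(\widehat G,G)\to0$ for every rule.*

This strictly contains Janson's theorem, because $\sum d_u^3\le\Delta\sum d_u^2$. It covers regular graphs with $d=o(n^{1/3})$. It also covers power laws with $O(nk^{-\gamma})$ vertices of degree $k$, where $2<\gamma<3$, when $\Delta=o(n^{1/(8-2\gamma)})$.

Neither the term $\sigma^2/\sqrt N$ in Theorem 1 nor the order $N^{3/2}$ in Theorem 2 can be improved, even when $\Delta=o(\sqrt N)$.

**Proposition 3.** *For every $a>0$ there are degree sequences with $\Delta+\mu\log N=o(\sqrt N)$ for which $\sigma^2/\sqrt N$ and $\sum d_u^3/N^{3/2}$ both tend to $a$ and, for every rule,*
$$\liminf d_{\rm TV}(\widehat G,G)\ge 2\Phi(a/\sqrt{32})-1.$$
*Here $\Phi$ is the standard normal distribution function.*

I do not know whether the logarithm in $\delta$ is needed, and I do not claim Theorem 1 for all rules.

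### Method

In our range, switchings overlap and create new bad edges, so Janson's enumeration of histories does not apply. Instead we follow the law of the process one step at a time. We approximate it by mixtures of uniform measures tilted by products of vertex weights. One step multiplies such a measure by a count of reverse operations, as in [10]. We show that this count is close to a sum of one-vertex terms, and we absorb that sum into the weights. A maximum principle keeps the weights smooth. Once all edges are accepted, every such tilt is constant.

## 2. Conventions and termination

Constants in $O(\cdot)$ and $\lesssim$ are absolute. For a random variable $Y$, write $\widetilde Y=Y-\mathbb EY$. We write $Y=O_1(\beta)$ if $\mathbb E|Y|\lesssim\beta$. Falling factorials are denoted $(r)_j$. Put
$$m_2=\frac1N\sum_u d_u^3=\mu^2+\sigma^2,\qquad \varepsilon=\Delta/\sqrt N .$$

In proving Theorem 1 we assume $\delta\le\delta_0$, with $\delta_0$ small. Since $\mu\ge1$, $N$ is large. Either $\Delta\le2\mu$ or $\Delta^3\le4N\sigma^2$, so $\varepsilon\lesssim\delta^{1/3}$ is small.

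Two edges of a configuration are *far* if they share no vertex and no edge joins them. Each edge is far from all but at most $2\Delta^2$ edges.

The *excess* of a configuration is its number of edges minus its number of adjacent pairs of distinct vertices. Switching a bad edge with a far edge lowers the excess by at least one. Any switching of a bad edge raises it by at most one. For small $\varepsilon$, the drift per switching is therefore at most $-1/2$.

The initial excess is at most the number of loops plus the number of parallel pairs, which has mean $O(\mu^2)$. By optional stopping, the expected number of switchings is $O(\mu^2)=O(N)$. In particular, a simple configuration exists whenever $\Delta/\sqrt N$ is small. Each switching adds at most one to the number of pending edges, so the number of steps is at most $N/2$ plus twice the number of switchings. It remains to bound the total variation distance.

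## 3. Tilted measures and a Poincaré inequality

A *state of level $S$* is a configuration split into $S/2$ accepted edges, which form a simple graph $H$, and a set $F$ of pending edges. We also write $H$ for the adjacency matrix. Put
$$R=N-S,\qquad s=S/N,\qquad q=R/N.$$
Let $h_u$ and $r_u=d_u-h_u$ be the numbers of accepted and pending half-edges at $u$.

For pending half-edges $a\ne b$, put $K_{ab}=1$ if their vertices are equal or adjacent in $H$. All other entries of $K$ are zero. Let $Q=\sum_{a,b}K_{ab}$. An inspected edge $ab$ is switched exactly when $K_{ab}=1$.

For a function $g(h,r)$ of nonnegative integers with $1\le h+r\le\Delta$, define
$$[g]=\sum_u g(h_u,r_u),\qquad Dg(i,j)=g(i,j+1)-g(i+1,j).$$
The domain of $Dg$ is $\mathbb T=\{(i,j)\in\mathbb Z_{\ge0}^2:i+j<\Delta\}$. Two points are *adjacent* if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. Let $\operatorname{Lip}$ denote the largest change of a function between adjacent points.

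Given such a function $\psi$, let $\pi_{S,\psi}$ be the probability measure on states of level $S$ proportional to $f=e^{[\psi]}$. Let $Z_S$ be its normalizing constant, and write
$$\xi=D\psi,\qquad \Lambda=\operatorname{Lip}\xi .$$
Adding a multiple of $r$ to $\psi$ does not change the measure. We therefore assume $\xi(0,0)=0$, so that $|\xi(i,j)|\le\Lambda(i+j)$.

Under $\pi_{S,\psi}$, given $(h_u)$, the graph $H$ is uniform among simple graphs with those degrees. Given the accepted edges, $F$ is a uniform matching of the remaining half-edges.

An *arrangement* is a bijection $\omega$ from the positions $1,\dots,N$ to the half-edges. Positions $2i-1,2i$ form a *slot*, which holds an edge. The first $S/2$ slots are accepted. Let $\Omega$ be the set of arrangements whose accepted edges form a simple graph. Every state has the same number of arrangements, so $\pi_{S,\psi}$ lifts to the measure on $\Omega$ proportional to $f$. A *move* is a transposition $\tau$ of positions with $\omega,\omega\tau\in\Omega$.

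**Lemma 4.** *There is an absolute $\varepsilon_0\in(0,1/10)$ such that the following holds for every degree sequence with $\Delta\le\varepsilon_0\sqrt N$, every level, and every $\psi$ with $\Lambda\Delta\le\varepsilon_0$.*

*(a) For $j\le N/10$, the probability that $j$ given positions hold given half-edges is at most $(2/N)^j$.*

*(b) For every $g:\Omega\to\mathbb R$,*
$$\operatorname{Var}g\lesssim\frac1N\,\mathbb E\sum_{\text{moves }\tau}\bigl(g(\omega\tau)-g(\omega)\bigr)^2 .$$

The proof of (b) adapts the three-particle comparison of Caputo [4] and the Bochner method of [3]. For related results on switch chains, see [5, 12, 15].

*Proof.* Call two positions far if their edges are far. Transposing far positions is a move. Indeed, the new edges are not loops and are not parallel to old edges. They are parallel to each other only if both old edges were loops, and then both slots are pending. Every move changes $f$ by a factor $1+O(\varepsilon_0)$.

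(a) Suppose all $j$ prescriptions hold. Transpose the $j$th prescribed position with a far, unprescribed position. There are at least $0.9N-4\Delta^2$ choices. The result satisfies the first $j-1$ prescriptions and determines the original arrangement. Induction on $j$ gives the bound.

(b) We first show that moves connect $\Omega$. Given $\omega\ne\omega'$, take $i\ne j$ with $\omega(j)=\omega'(i)$. Choose $k$ far from $i,j$, and $l$ far from $i,j,k$, in both arrangements. Apply $(ik)$ and then $(jl)$ to both arrangements, and then apply $(kl)$ to the first.

Each new edge joins two of three mutually far groups: the old edges at $i$ and $j$, the old edge at $k$, and the old edge at $l$. So it is not a loop and is not parallel to an old edge. Two new edges are parallel only if one occupies the slot of a former loop, and that slot is pending. Thus all these transpositions are moves. They reduce the number of positions where the two arrangements differ, which proves connectivity.

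Write $\nabla_\tau g(\omega)=g(\omega)-g(\omega\tau)$ and
$$Lg(\omega)=\sum_{\text{moves }\tau}\sqrt{f(\omega\tau)/f(\omega)}\;\nabla_\tau g(\omega).$$
This operator is self-adjoint in $\ell^2(f)$. Its form $\mathcal E=\langle Lg,g\rangle$ is the sum, over unordered moves $\{\omega,\omega\tau\}$, of the energies $\sqrt{f(\omega)f(\omega\tau)}(\nabla_\tau g)^2$. It suffices to show $\|Lg\|^2\ge N\mathcal E/2$, since then every nonzero eigenvalue is at least $N/2$. We have
$$\|Lg\|^2\ge\sum_\omega\ \sum_{\text{moves }\tau\ne\tau'}\sqrt{f(\omega\tau)f(\omega\tau')}\;\nabla_\tau g(\omega)\,\nabla_{\tau'}g(\omega).$$

Group the terms by the coset $O=\omega\langle\tau,\tau'\rangle$. It has six elements if $\tau,\tau'$ overlap, and four otherwise. Let $\mathcal E_O$ be the energy of the moves within $O$. Every coset contributes at least $-C\mathcal E_O$.

*Six elements.* If $O\subseteq\Omega$, its moves form $K_{3,3}$, whose Laplacian has nonzero eigenvalues $3$ and $6$. For constant $f$, the contribution is at least $3\mathcal E_O-2\mathcal E_O$, where the subtraction removes the terms $\tau=\tau'$. In general it is at least $(1-O(\varepsilon_0))\mathcal E_O$.

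A move $\{\omega,\omega(ij)\}$ lies in $N-2$ six-element cosets, one for each third position $k$. The coset lies in $\Omega$ if $k$ is far from $i$ and $j$ in both $\omega$ and $\omega(ij)$. This excludes only $O(\Delta^2)$ values of $k$.

*Four elements, all in $\Omega$.* Index them by $00,01,10,11$. If $f_{00}f_{11}=f_{01}f_{10}$, the contribution is
$$2\sqrt{f_{00}f_{11}}\,(g_{00}-g_{01}-g_{10}+g_{11})^2\ge0.$$
The equality of products can fail only if $\tau$ and $\tau'$ move half-edges at a common vertex. For a given move this allows $O(\Delta N)$ choices of $\tau'$. The ratio of the products is then $1+O(\Lambda)$, so the contribution is at least $-C\Lambda\mathcal E_O$.

*Four elements, not all in $\Omega$.* There are no terms unless exactly three elements lie in $\Omega$. Fix a move $\{\omega,\omega\tau\}$. By symmetry, it suffices to count the $\tau'$ with $\omega\tau'\in\Omega$ and $\omega\tau\tau'\notin\Omega$.

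If $\tau'$ touches a slot touched by $\tau$, there are $O(\Delta^2)$ choices, since its two positions are not far in $\omega\tau$. Otherwise $\tau'$ must create an edge parallel to one created by $\tau$. This again leaves $O(\Delta^2)$ choices.

Summing over cosets gives $\|Lg\|^2\ge(N-O(\varepsilon_0N+\Delta^2))\mathcal E\ge N\mathcal E/2$. ∎

We record some consequences. In (a), requiring a given half-edge to be accepted costs a factor $O(s)$, and requiring it to be pending costs $O(q)$. Requiring a given pair to be an accepted edge costs $O(s/N)$. Hence
$$\mathbb Eh_u\lesssim sd_u,\qquad \mathbb Eh_ur_u\lesssim sqd_u^2,\qquad \mathbb E(r_u)_j\lesssim(qd_u)^j\quad(j\le3),\tag{2}$$
$$\mathbb EQ\lesssim R^2\Bigl(\frac{\mu^2S}{N^2}+\frac\mu N\Bigr)\lesssim\frac{R^2\mu^2}N.\tag{3}$$
The probability that the next step is a switching is $\mathbb EQ/(R)_2$.

Consider a sum $\sum_u g_u(h_u,r_u)$. Exchanging a pending half-edge at $u$ with an accepted one at $v\ne u$ changes it by $-Dg_u(h_u,r_u-1)+Dg_v(h_v-1,r_v)$. No other move changes it. Up to sign, the second term is the first term for the reverse move. So (b) gives
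$$\operatorname{Var}\sum_u g_u(h_u,r_u)\lesssim s\sum_u\mathbb E\bigl(r_u\,Dg_u(h_u,r_u-1)^2\bigr).\tag{4}$$
Since $[r]=R$ is constant, it follows that for any constants $c$ and $A$,
$$|Dg(i,j)-c|\le A(i+j+1)\text{ on }\mathbb T\quad\Longrightarrow\quad\operatorname{Var}[g]\lesssim A^2sqNm_2.\tag{5}$$

## 4. Quadratic forms in a uniform simple graph

For a vector $w$ indexed by vertices, put $\langle w\rangle=S^{-1}\sum_u h_uw_u$ and $\operatorname{var}_h(w)=\langle w^2\rangle-\langle w\rangle^2$. Products of vectors are coordinatewise. Define $\operatorname{var}_r$ in the same way, using the weights $r_u/R$.

**Lemma 5.** *Let $H$ be a uniform simple graph with fixed degrees $h_u$, of sum $S$ and maximum $h_*\le\varepsilon_0\sqrt S$. Put $\Gamma=\operatorname{var}_h(h)+\sqrt S$. If $\langle w\rangle=0$, then*
$$\mathbb E|w^THw|\lesssim\Gamma\langle w^2\rangle,\qquad \operatorname{Var}(Hw)_u\lesssim h_u\langle w^2\rangle,\qquad \sum_{u:h_u>0}\frac{(\mathbb E(Hw)_u)^2}{h_u}\lesssim\frac{\Gamma^2}S\langle w^2\rangle .$$

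*Proof.* Discard isolated vertices. Apply Lemma 4 to the degrees $(h_u)$, with all edges accepted and $\psi=0$. By reversibility, only the edges removed by a move need be counted in (b), and each edge is removed by $O(S)$ moves. Using (a), we get
$$\operatorname{Var}\sum_{uv\in H}g(uv)\lesssim\mathbb E\sum_{uv\in H}g(uv)^2\lesssim\frac1S\sum_{u\ne v}h_uh_v\,g(uv)^2 .\tag{6}$$
Thus $\operatorname{Var}(Hw)_u\lesssim h_u\langle w^2\rangle$ and $\operatorname{Var}(w^THw)\lesssim S\langle w^2\rangle^2$ for every $w$.

The operator $(Pw)_u=\mathbb E(Hw)_u/h_u$ is self-adjoint for the inner product $\langle wz\rangle$, and it fixes constants. Let $\kappa$ be its norm on vectors of mean zero. Since $|z^THz|\le\sum h_uz_u^2$, we have $\kappa\le1$. The remaining claims follow once we show $\kappa\lesssim\Gamma/S$.

Choose $w$ with $\langle w\rangle=0$, $\langle w^2\rangle=1$ and $|\mathbb Ew^THw|=S\kappa$. Then
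$$\mathbb E\sum_{u\ne v,\ x\ne y}H_{ux}H_{vy}(1-H_{uv})(1-H_{xy})(w_u-w_y)(w_v-w_x)=0.$$
Indeed, replacing $ux,vy$ by $uv,xy$ and interchanging the names $v,x$ is a sign-reversing involution.

Including the terms with $u=v$ or $x=y$ changes the sum by at most $2h_*\sum_{u,x}H_{ux}(w_u-w_x)^2\le8h_*S$. Include them, and expand $(1-H_{uv})(1-H_{xy})$. The term $1$ gives $-2S\,w^THw$. The term $H_{uv}H_{xy}$ gives zero, by antisymmetry in $v,x$. The other two terms are equal. Therefore
$$S^2\kappa\le\bigl|\mathbb E(hw)^TH(hw)\bigr|+\mathbb E|w^TH^3w|+2\Bigl|\sum_u w_u\,\mathbb E\bigl((Hw)_u(Hh)_u\bigr)\Bigr|+8h_*S .$$

The first term on the right is at most
$$S\langle hw\rangle^2+S\kappa\langle h^2w^2\rangle\le S\operatorname{var}_h(h)+S\kappa h_*^2.$$
The second is at most
$$\sum_u h_u\mathbb E(Hw)_u^2\le S\kappa^2h_*^2+O(Sh_*).$$
In the third, the product of the means is at most $h_u|(Pw)_u|h_*^2$ in absolute value, and the covariance is $O(h_uh_*)$. So the third term is at most $2S\kappa h_*^2+O(Sh_*)$.

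Hence $(S-4h_*^2)\kappa\lesssim\operatorname{var}_h(h)+h_*$, as required. ∎

## 5. The accepted and pending degrees

Let $S_*$ be the least even integer that is at least $\sqrt N\log N$, and put
$$\lambda(S,\psi)=N\Lambda/\sqrt S .$$
Call $(S,\psi)$ *tame* if $S\ge S_*-2$ and $\lambda(S,\psi)\le2$. In that case $\Lambda\le2/\sqrt N$ and $\Lambda\Delta\le2\varepsilon$, so Lemma 4 applies.

Define
$$\zeta(h,r)=e^{\xi(h-1,r)},\qquad \eta(h,r)=e^{-\xi(h,r-1)} .$$
These are the factors by which $f$ changes when one half-edge becomes pending or accepted, respectively. Where one of them is undefined, let it be the reciprocal of the other. Write $\zeta_u,\eta_u$ for their values at $(h_u,r_u)$. A half-edge inherits the values of its vertex.

Both functions equal $1+O(\Lambda(h+r))=1+O(\varepsilon)$, and both change by $O(\Lambda)$ between adjacent points. So, for either weighted variance,
$$\operatorname{var}(\zeta)+\operatorname{var}(\eta)\lesssim\Lambda^2\bigl(\operatorname{var}(d)+\operatorname{var}(r)\bigr).\tag{7}$$

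**Lemma 6.** *Let $(S,\psi)$ be tame.*

*(a) With probability $1-O(N^{-10})$, we have $\max_u h_u\le\varepsilon_0\sqrt S$ and $\operatorname{var}_h(h)\lesssim\sqrt N$.*

*(b) We have $\mathbb E\operatorname{var}_h(d)\lesssim\sigma^2$ and $\mathbb E\operatorname{var}_h(r)\lesssim q^2\sigma^2+q\mu$. If $R>0$, then also $\mathbb E(\operatorname{var}_r(d)+\operatorname{var}_r(r))\lesssim\sigma^2+\mu$.*

*Proof.* Fix $u\ne v$. Let $c$ be $H_{uv}$ plus the number of common neighbours of $u$ and $v$ in $H$. Exactly $(h_u-c)r_v$ moves exchange an accepted half-edge at $u$ with a pending one at $v$. These moves preserve $c$ and $r_u+r_v$. Condition on these two quantities, and let $P_j$ be the probability that $r_u=j$. Counting the moves in both directions gives
$$P_j\,(h_u-c)\,r_v\,e^{\xi(h_u-1,r_u)}=P_{j+1}\,(h_v+1-c)(r_u+1)\,e^{\xi(h_v,r_v-1)},\tag{8}$$
where all degrees are evaluated at $r_u=j$.

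(a) Let $t=\min(h_u-h_v,\,r_v-r_u)$ and $M=\max(d_u,d_v)$. If $t\ge1$ and $P_j>0$, then
$$\frac{h_u-c}{h_v+1-c}\ge\frac{h_u}{h_v+1}.$$
Using $\log(x/y)\ge(x-y)/x$ in (8), we obtain
$$\log\frac{P_{j+1}}{P_j}\ge\Bigl(\frac1M-\Lambda\Bigr)\bigl((h_u-h_v-1)+(r_v-r_u-1)\bigr)\ge\frac{t-1}M .$$
Increasing $j$ by one decreases $t$ by two. Iterating gives $P_j\le e^{-(t-1)^2/(4M)}$.

By a union bound, with probability $1-O(N^{-10})$ we have $t\lesssim\sqrt{M\log N}$ for all ordered pairs $u,v$. Also $h_u-h_v\le t+|d_u-d_v|$. On this event, therefore,
$$(h_u-h_v)^2\lesssim g_u+g_v,\qquad\text{where } g_u=(d_u-\mu)^2+d_u\log N\le N.$$
It follows that $\operatorname{var}_h(h)\lesssim\langle g\rangle$.

Any $j$ given half-edges are all accepted with probability at most $(10s)^j$. For $j\le N/10$ this follows from Lemma 4(a). For larger $j$, the probability is zero unless $10s>1$. Expanding a product over half-edges now shows that, for $0\le y_u\le1$,
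$$\mathbb E\exp\Bigl(\sum y_uh_u\Bigr)\le\exp\Bigl(20s\sum y_ud_u\Bigr).$$
So $\sum y_uh_u\le20s\sum y_ud_u+11\log N$ with probability at least $1-N^{-11}$.

Taking $y=g/N$ gives $\langle g\rangle\le20\delta\sqrt N+11N\log N/S\lesssim\sqrt N$. Taking $y$ to be the indicator of $u$ gives $h_u\le20\varepsilon\sqrt S+11\log N\le\varepsilon_0\sqrt S$.

(b) The bounds for $d$ follow from (2). Summing (8) gives
$$\mathbb E\bigl((h_u-c)r_v\zeta_u\bigr)=\mathbb E\bigl((h_v-c)r_u\zeta_v\bigr).$$
Suppose $d_u\ge d_v$, and put $Y=r_u-r_v$. The identity becomes
$$\mathbb E\bigl(\zeta_u(d_u-c)Y\bigr)=\mathbb E\bigl(\zeta_u(d_u-d_v)r_u+(h_v-c)r_u(\zeta_u-\zeta_v)\bigr).$$
Since $|\zeta_u-\zeta_v|\lesssim\Lambda(d_u-d_v+|Y|)$, the right side is $O(qd_u(d_u-d_v)+\varepsilon d_u\|Y\|_2)$.

Lemma 4(a) gives $\mathbb Ec\lesssim d_ud_v\mu/N$, so $\mathbb Ec^2\le d_v\mathbb Ec\lesssim\varepsilon^2d_u^2$. Thus the left side is $d_u\mathbb EY+O(\varepsilon d_u\|Y\|_2)$.

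By (4), $\operatorname{Var}r_u\lesssim sqd_u$, and so $\|Y\|_2\le|\mathbb EY|+O(\sqrt{qd_u})$. As $\varepsilon$ is small, we conclude that
$$(\mathbb Er_u-\mathbb Er_v)^2\lesssim q^2(d_u-d_v)^2+q(d_u+d_v).$$
Average this with weights $d_ud_v/N^2$. For the constant $r_0=\sum d_u\mathbb Er_u/N$, we get
$$\frac1N\sum_u d_u(\mathbb Er_u-r_0)^2\lesssim q^2\sigma^2+q\mu.$$
Finally,
$$\mathbb E\operatorname{var}_h(r)\le\frac2S\sum_u\Bigl((\mathbb Eh_u)(\mathbb Er_u-r_0)^2+d_u\operatorname{Var}r_u\Bigr)\lesssim q^2\sigma^2+q\mu .$$
The same calculation with weights $r_u/R$ gives $\mathbb E\operatorname{var}_r(r)\lesssim\sigma^2+\mu$. ∎

## 6. Linearizing the counts

The error we allow in one step at level $S$ is
$$\beta=\beta(S)=\frac{\sigma^2}{N\sqrt m}+\frac{\mu}{m\sqrt N},\qquad m=\min(S,R)+2 .$$
Its values at neighbouring levels are comparable, and
$$N^{-3/2}+\frac{\sigma^2+\mu}{N\sqrt m}+\frac{m_2}{Nm}\lesssim\beta,\qquad \sum_S\beta(S)\lesssim\delta.\tag{9}$$

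Let $\theta$ be either the constant function $1$ or the function $\eta$. From (5),
$$\operatorname{Var}[h\zeta]\lesssim\Lambda^2Sm_2,\qquad \operatorname{Var}[r\eta]\lesssim\Lambda^2Rm_2,\qquad \operatorname{Var}[hr\theta]\lesssim Sqm_2.\tag{10}$$
With $\zeta,\eta,\Lambda$ held fixed, these bounds hold under *every* tame measure of level $S$.

For a pending half-edge $a$, put $k^\theta_a=\sum_bK_{ab}\theta_b$. Let $Q_\theta=\sum_a\theta_ak_a^\theta$, so that $Q_1=Q$.

**Lemma 7.** *Let $(S,\psi)$ be tame. In (b) and (c), assume $R\ge2$.*

*(a) Put $\rho=\mathbb E[h\zeta]/S$ and $U=2[h\zeta]/(\rho S)$. Then*
$$\zeta^TH\zeta=\rho^2S\bigl(1+\widetilde U+O_1(\beta)\bigr),\qquad \operatorname{Var}U\lesssim\beta .$$

*(b) Put $\rho_\theta=\mathbb E[hr\theta]/S$ and $V_\theta=2\rho_\theta[hr\theta]/R^2$. Then $\rho_\theta\lesssim q\mu$. There is a constant $x_\theta$ with $\rho_\theta^2S/R^2\le x_\theta\lesssim\mu^2/N$ such that*
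$$Q_\theta/R^2=x_\theta+\widetilde V_\theta+O_1(\beta),\qquad \operatorname{Var}V_\theta\lesssim x_\theta\beta .$$

*(c) We have $\mathbb E\operatorname{var}_r(k^\theta)+R^2\,\mathbb E\operatorname{var}_r(\eta)\lesssim R^{5/2}\beta$.*

*The variance bounds in (a) and (b) hold under every tame measure of level $S$.*

*Proof.* Let $w$ be a vector determined by $(h_u)$, with $0\le w_u\le2\Delta$. Put $W=\sum h_uw_u$ and $w^\circ=w-\langle w\rangle$. Then $w^THw=W^2/S+(w^\circ)^THw^\circ$. Condition on $(h_u)$, and apply Lemma 5 on the event of Lemma 6(a). This gives
$$w^THw=\frac{(\mathbb EW)^2}S+\frac{2\,\mathbb EW}S\widetilde W+O_1\Bigl(\sqrt N\,\mathbb E\operatorname{var}_h(w)+\frac{\operatorname{Var}W}S+N^{-8}\Bigr).\tag{11}$$

(a) Take $w=\zeta$, and note that $\rho=1+O(\varepsilon)$. By (7), (10) and Lemma 6(b), the error in (11) is
$$O_1\bigl(\Lambda^2\sqrt N(\sigma^2+\mu)+\Lambda^2m_2+N^{-8}\bigr).$$
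This is $O_1(S\beta)$, because $\Lambda^2\le4S/N^2$. Likewise $\operatorname{Var}U\lesssim m_2/N^2\lesssim\beta$.

(b) Take $w=r\theta$. Then $Q_\theta=w^THw+[(r)_2\theta^2]$. We have the deterministic bound
$$\sum_u h_ur_u\le\Delta\min(R,S)\le2\Delta qS.\tag{12}$$
Write $r\theta=(r-\langle r\rangle)\theta+\langle r\rangle\theta$, where $\langle r\rangle\le2q\Delta$. By (7) and Lemma 6(b),
$$\mathbb E\operatorname{var}_h(w)\lesssim q^2\sigma^2+q\mu.\tag{13}$$
After division by $R^2$, the error in (11) is therefore
$$O_1\Bigl(\frac{\sigma^2}{N^{3/2}}+\frac\mu{R\sqrt N}+\frac{m_2}{NR}\Bigr)=O_1(\beta).$$

Next, $|D((r)_2\theta^2)(i,j)|\lesssim j$. By (4) and (2), the variance of $[(r)_2\theta^2]$ is $O(q^3Nm_2+q^2N\mu)$. Its standard deviation divided by $R^2$ is thus
$$O\Bigl(\frac{\sqrt{m_2}}{N\sqrt R}+\frac{\sqrt\mu}{R\sqrt N}\Bigr)=O(\beta),$$
where we used $\sqrt{m_2}\le\sigma^2+2\mu$.

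Set $x_\theta=(\rho_\theta^2S+\mathbb E[(r)_2\theta^2])/R^2$. The bounds on $\rho_\theta$ and $x_\theta$ follow from (2). Finally, (10) gives $\operatorname{Var}V_\theta\lesssim x_\theta m_2/(NR)\lesssim x_\theta\beta$.

(c) Keep $w=r\theta$. For a half-edge $a$ at $u$,
$$k_a^\theta=\langle w\rangle h_u+(Hw^\circ)_u+(r_u-1)\theta_u .$$
Since $\langle w\rangle\lesssim q\Delta$, the first term contributes $O(q^2N(\sigma^2+\mu))$ to $\mathbb E\operatorname{var}_r(k^\theta)$. By (2), the third contributes $O(q^2m_2+q\mu)$.

For the second, Lemma 5 and (12) show that on the event of Lemma 6(a),
$$\mathbb E\Bigl(\frac1R\sum_u r_u(Hw^\circ)_u^2\Bigm|(h_u)\Bigr)\lesssim\frac{\sum_u r_uh_u}R\cdot\frac NS\operatorname{var}_h(w)\lesssim\Delta\operatorname{var}_h(w).$$
The exceptional event contributes $O(N^{-8})$. Using (13), we get
$$\mathbb E\operatorname{var}_r(k^\theta)\lesssim\frac{R^2(\sigma^2+\mu)}N+\frac{R\mu}{\sqrt N}\lesssim R^{5/2}\beta .$$
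The bound for $\eta$ follows from (7), Lemma 6(b) and (9). ∎

The next lemma averages over the pending edges.

**Lemma 8.** *Let $a\mapsto a'$ be a uniform perfect matching of $R$ points. Let $K$ be a symmetric $0/1$ matrix with zero diagonal, and let $J$ be a symmetric matrix with entries in $[0,4]$. Denote their row sums by $k_a,l_a$ and their total sums by $Q,Q'$. Then $T=\sum_{a,b:\,b\ne a'}K_{ab}J_{a'b'}$ satisfies*
$$\mathbb E\Bigl|T-\frac{QQ'}{R^2}\Bigr|\lesssim\sqrt Q+\frac{\operatorname{var}(k)+\operatorname{var}(l)}{\sqrt R},$$
*where $\operatorname{var}$ refers to a uniformly chosen point.*

*Proof.* For bounded $R$, both $T$ and $QQ'/R^2$ are $O(Q)=O(\sqrt Q)$. So assume $R$ is large. Directly,
$$\mathbb ET=\frac{Q(Q'+O(R))}{(R-1)(R-3)}=\frac{QQ'}{R^2}+O(Q/R),$$
and $Q/R\le\sqrt Q$.

Choose two distinct matched pairs at random, with random orientations $ab,ce$. Replace them by $ae,cb$, and let $T'$ be the new value of $T$. Lemma 4(b), with all degrees equal to one, gives $\operatorname{Var}T\lesssim R\,\mathbb E(T-T')^2$.

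Let $I=\{a,b,c,e\}$ and $\iota=\sum_{i,j\in I}K_{ij}$. Then $\mathbb E\iota^2\lesssim Q/R^2$, and
$$T-T'=2\sum_{p\notin I}\Bigl((K_{ap}-K_{cp})(J_{bp'}-J_{ep'})+(K_{bp}-K_{ep})(J_{ap'}-J_{cp'})\Bigr)+O(\iota).$$
Given $a,b,c,e$, the remaining matching is uniform. By (6), the sum of the first products has conditional variance $O(k_a+k_c)$. Its conditional mean is
$$O\Bigl(\frac{|k_a-k_c|\,|l_b-l_e|}R+\frac{k_a+k_c}R+\iota\Bigr).$$
The second products are symmetric. The law of $(a,b,c,e)$ is at most a constant times the law of four independent uniform points. Hence
$$\operatorname{Var}T\lesssim Q+\operatorname{var}(k)\operatorname{var}(l)/R,$$
which proves the lemma. ∎

## 7. One step of the process

We need a maximum principle for the updates of $\xi$.

**Lemma 9.** *Let $\xi=D\psi$ come from a tame pair. Let $z$ be $e^\xi$ or $-e^{-\xi}$, and let $\tau$ be translation by $(1,-1)$ or $(-1,1)$. Let $\alpha:\mathbb T\to[0,1/8]$ vanish wherever $\tau$ leaves $\mathbb T$. Suppose $0\le A\le1/8$, $A''\ge0$ and $\operatorname{Lip}\alpha\le A+A''$. Then*
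$$\xi'=\xi+\alpha\,(z\circ\tau-z)-Az$$
*satisfies $\operatorname{Lip}\xi'\le\Lambda\bigl(1+O(A''+\Lambda A+\Lambda\max\alpha)\bigr)$.*

*Proof.* Take adjacent points $x,y$ with $\alpha(x)\le\alpha(y)$. Omitting terms whose coefficient is zero,
$$\begin{aligned}\xi'(y)-\xi'(x)={}&\xi(y)-\xi(x)-(\alpha(x)+A)\bigl(z(y)-z(x)\bigr)\\&+\alpha(x)\bigl(z(\tau y)-z(\tau x)\bigr)+(\alpha(y)-\alpha(x))\bigl(z(\tau y)-z(y)\bigr).\end{aligned}$$
Each difference of $z$ is $c+O(\Lambda)$ times the corresponding difference of $\xi$, where $c=|z(x)|\in[1/2,2]$.

The first line is therefore at most $\Lambda\bigl(1-(\alpha(x)+A)(c-O(\Lambda))\bigr)$ in absolute value. The second is at most $\Lambda(\alpha(x)+A+A'')(c+O(\Lambda))$. Add the two bounds. ∎

Let $\mathsf P$ be the transition kernel of one inspection step. Put $S_+=S+2$, $S_0=S$ and $S_-=S-2$.

**Proposition 10.** *Suppose $S_*\le S<N$ and $\lambda=\lambda(S,\psi)\le1$. There are functions $\psi_e$ and probabilities $p_e$ summing to one, for $e\in\{+,0,-\}$, with the following properties. Writing $\lambda_e=\lambda(S_e,\psi_e)$,*
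$$p_0+p_-\lesssim\frac{\mu^2}N,\qquad \sum_ep_e\max(\lambda_e-\lambda,0)\lesssim\beta,\tag{14}$$
$$\Bigl\|\pi_{S,\psi}\mathsf P-\sum_ep_e\pi_{S_e,\psi_e}\Bigr\|_1\lesssim\beta+\sum_{e:\lambda_e>1}p_e.\tag{15}$$

*Proof.* **Exact formulas.** By (3), the probability that the inspected edge is switched with an accepted edge parallel to it is $O(\mu^2/N^2)=O(\beta)$. Discard this event. The rest of $\pi_{S,\psi}\mathsf P$ splits into measures $\nu_+,\nu_0,\nu_-$. They correspond to an acceptance, a switching with a pending edge, and a switching with an accepted edge.

Write $a'$ for the partner of $a$ in the resulting state, and evaluate all quantities in that state. Then
$$\nu_+=\frac{Z_{S+2}}{RZ_S}\,\zeta^TH\zeta\;\pi_{S+2,\psi},\qquad \nu_0=\frac{T_0}{R(N-2)}\,\pi_{S,\psi},\qquad \nu_-=\frac{Z_{S-2}}{Z_S}\frac{T}{R(N-2)}\,\pi_{S-2,\psi},\tag{16}$$
where
$$T_0=\sum_{a,b:\,b\ne a'}K_{ab},\qquad T=\sum_{a,b:\,b\ne a'}K_{ab}(1-K_{a'b'})\,\eta_{a'}\eta_{b'} .$$

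To verify (16), reverse the step. An acceptance has probability $2/R$. It is reversed by making an accepted edge $uv$ pending, which multiplies $f$ by $\zeta_u\zeta_v$.

A specified switching has probability $2/(R(N-2))$. It is reversed by choosing an unordered pair $\{a,b\}$ with $K_{ab}=1$ and $b\ne a'$, and restoring the edges $ab$ and $a'b'$. The edge $a'b'$ may always be restored as pending. It may be restored as accepted exactly when $K_{a'b'}=0$, and this multiplies $f$ by $\eta_{a'}\eta_{b'}$.

Acceptance from level $S-2$ has probability at least $1/2$, by (3). The first formula in (16), applied at that level, gives $Z_{S-2}/Z_S\lesssim S/R$. Hence
$$\nu_0=\gamma_0\frac{T_0}{R^2}\pi_{S,\psi},\qquad \nu_-=\gamma_-\frac T{(R+2)^2}\pi_{S-2,\psi},\qquad \gamma_0,\gamma_-\lesssim1 .$$

In each of the three cases we will find $p_e$ and $U_e=[g_e]$ such that
$$\nu_e=\bigl(p_e(1+\widetilde U_e)+O_1(\beta)\bigr)\pi_{S_e,\psi},\qquad p_e\operatorname{Var}U_e\lesssim\beta.\tag{17}$$
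The variance bound will hold under every tame measure of level $S_e$. We then put $\psi_e=\psi+g_e$.

Within each case, $S$, $R$ and expectations refer to the tame pair $(S_e,\psi)$. Write $x=x_1$ for the constant in Lemma 7(b). If $x=0$ in a switching case, then $V_1=0$, and we take $p_e=0$ and $g_e=0$.

**Switching with a pending edge.** We have $\mathbb E|T_0-Q|=\mathbb EQ/(R-1)\lesssim R^2\beta$. Lemma 7(b) gives (17) with $p_0=\gamma_0x$ and $U_0=V_1/x$.

Since $D(hr)=i-j$, this update increases $\Lambda$ by $O(\mu/(NRx))$. As $R\sqrt S\gtrsim m\sqrt N$,
$$p_0\max(\lambda_0-\lambda,0)\lesssim\frac{\mu}{R\sqrt S}\lesssim\beta .$$

**Switching with an accepted edge.** Condition on the accepted edges, and apply Lemma 8 with $J_{ab}=\eta_a\eta_b(1-K_{ab})$. With $B=[r\eta]$, the row sums of $J$ are $l_a=\eta_a(B-k_a^\eta)$. Thus $\operatorname{var}(l)\lesssim R^2\operatorname{var}_r(\eta)+\operatorname{var}_r(k^\eta)$. By (3) and Lemma 7(c),
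$$\frac T{R^2}=XX'+O_1(\beta),\qquad X=\frac Q{R^2},\quad X'=\frac{B^2-Q_\eta}{R^2}.$$
By (10), $\operatorname{Var}B\lesssim R^2\beta$. Lemma 7(b) now gives
$$X=x+\widetilde V_1+O_1(\beta),\qquad X'=x'+\widetilde{V'}+O_1(\beta),$$
where
$$x'=\frac{(\mathbb EB)^2}{R^2}-x_\eta\in[\tfrac12,2],\qquad V'=\frac{2\,\mathbb EB}{R^2}B-V_\eta,\qquad \operatorname{Var}V'\lesssim\beta .$$

If a bounded variable equals $Y_1+Y_2$, its square is $O(Y_1^2+|Y_2|)$. Since $X-x$ and $X'-x'$ are bounded, both have second moment $O(\beta)$. Their product is therefore $O_1(\beta)$, and
$$T/R^2=xx'+x'\widetilde V_1+x\widetilde{V'}+O_1(\beta).$$
This gives (17) with $p_-=\gamma_-xx'$ and $U_-=V_1/x+V'/x'$.

It remains to control $\lambda_-$. The term $V_1/x$ was treated above. For the other term, $V'/x'=[g]$ with
$$g=(A-A'h)\,r\eta,\qquad A=\frac{2\,\mathbb EB}{R^2x'}\asymp\frac1R,\qquad 0\le A'=\frac{2\rho_\eta}{R^2x'}\lesssim\frac\mu{NR}.$$
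In particular, $A'\Delta\le A/2$. Put $z=-e^{-\xi}$, $\tau(i,j)=(i+1,j-1)$ and $\alpha(i,j)=(A-A'(i+1))j$. Direct calculation gives
$$Dg=\alpha\,(z\circ\tau-z)-Az+A'(i-j)z.\tag{18}$$
The last term has Lipschitz constant $O(A')$.

If $R\ge\sqrt N$, then $0\le\alpha\le A\Delta\lesssim\varepsilon$ and $\operatorname{Lip}\alpha\le2A$. By Lemma 9, the first two terms of (18) increase $\Lambda$ by $O(\Lambda/R)$.

If $R<\sqrt N$, we modify $U_-$ to remove the first term of (18). Define $g_1$ by $g_1(h,0)=0$ and $Dg_1=\alpha(z\circ\tau-z)$. Then $|Dg_1|\lesssim\Lambda j/R$ and $|g_1|\lesssim\Lambda(r)_2/R$. By (2) and (5),
$$\mathbb E\bigl|[g_1]\bigr|\lesssim\frac{\Lambda R\mu}N\lesssim\frac\mu N\lesssim\beta,\qquad \operatorname{Var}[g_1]\lesssim\frac{m_2}{NR}\lesssim\beta .$$
So (17) remains true when $g$ is replaced by $g-g_1$. The term $-Az$ has Lipschitz constant $O(\Lambda/R)$.

In both ranges, the new Lipschitz constant is at most $\Lambda+O(\Lambda/R+\mu/(NRx))$. The drop in level multiplies $\lambda$ by $1+O(1/S)$. Since $p_-\lesssim x\lesssim\mu^2/N$,
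$$p_-\max(\lambda_--\lambda,0)\lesssim\frac{\mu^2}{Nm}+\frac\mu{R\sqrt S}\lesssim\beta .$$

**Acceptance.** Put $p_+=1-p_0-p_-$, and let $U_+$ be the variable $U$ of Lemma 7(a). That lemma gives $\nu_+=\gamma_+(1+\widetilde U_++O_1(\beta))\pi_{S_+,\psi}$ for a constant $\gamma_+$. We have $\gamma_+\lesssim1$, because $\zeta^TH\zeta\ge\rho^2S/2$ and $\nu_+$ has mass at most one. Comparing total masses shows that $\gamma_+=p_++O(\beta)$. This proves (17).

Here $g_+=Ah\zeta$ with $A=2/(\rho S)$. With $z=e^\xi$ and $\tau(i,j)=(i-1,j+1)$,
$$Dg_+=Ai\,(z\circ\tau-z)-Az .$$
Since $A\Delta\lesssim\varepsilon$, Lemma 9 applies with $A''=0$. It shows that $\Lambda$ grows by a factor at most $1+O(\varepsilon/S)$. The increase in $\sqrt S$ outweighs this, so $\lambda_+\le\lambda$. This completes the proof of (14).

**Absorbing the linear term.** Suppose $\lambda_e\le1$. By convexity, every $\pi_t=\pi_{S_e,\psi+tg_e}$ with $0\le t\le1$ is tame. Differentiation gives
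$$\partial_t\pi_t=(U_e-\mathbb E_tU_e)\pi_t,\qquad \partial_t^2\pi_t=\bigl((U_e-\mathbb E_tU_e)^2-\operatorname{Var}_tU_e\bigr)\pi_t .$$
By Taylor's formula, $\|\pi_1-(1+\widetilde U_e)\pi_0\|_1\le\sup_t\operatorname{Var}_tU_e$. Together with (17), this yields $\|\nu_e-p_e\pi_{S_e,\psi_e}\|_1\lesssim\beta$.

If $\lambda_e>1$, the same norm is at most the sum of the two masses, which is $2p_e+O(\beta)$. This proves (15). ∎

## 8. Proofs of the main results

### Proof of Theorem 1

The process starts with law $\pi_{0,0}$. The first formula in (16) holds at every level, and for $\psi=0$ its multiplier is constant. So, conditionally on no switching so far, the law at level $S$ is $\pi_{S,0}$. By (3), the probability of a switching before level $S_*$ is
$$O\bigl(\mu^2S_*^2/N^2+\mu S_*/N\bigr)=O(\delta).$$

Let $\mathcal D(S,\psi)$ be the total variation distance between $G$ and the output of the process started from $\pi_{S,\psi}$. It suffices to show $\mathcal D(S_*,0)\lesssim\delta$.

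At level $N$ the weight $f$ is constant, so $\mathcal D(N,\psi)=0$. Markov kernels contract total variation. Under the hypotheses of Proposition 10, we therefore have
$$\mathcal D(S,\psi)\le C\beta(S)+C\sum_{e:\lambda_e>1}p_e+\sum_ep_e\,\mathcal D(S_e,\psi_e).\tag{19}$$

Run an auxiliary Markov chain from $(S_*,0)$, moving from $(S,\psi)$ to $(S_e,\psi_e)$ with probability $p_e$. Stop it on reaching level $N$. Also stop it, and say that it *fails*, if $S<S_*$ or $\lambda>1$.

Each step goes up one level with probability at least $3/4$, and goes down at most one level. By comparison with a biased random walk, the expected number of visits to each level is $O(1)$. So the chain stops almost surely. By (9), the expected sum of $\beta$ along its path is $O(\delta)$.

Initially $\lambda=0$. By (14) and Markov's inequality, the probability of failing with $\lambda>1$ is $O(\delta)$. The probability of stepping down from level $S_*$ is $O(\mu^2/N)=O(\delta)$. Iterating (19), and using $\mathcal D\le1$ on failure, gives $\mathcal D(S_*,0)\lesssim\delta$. ∎

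### Proof of Theorem 2

The hypothesis says that $\mu^2+\sigma^2=m_2=o(\sqrt N)$. Hence $\delta\to0$. By Theorem 1, it suffices to couple any two rules so that their outputs agree with probability $1-o(1)$. We extend the coupling of [7, Lemma 4.2].

The expected number of triples of parallel non-loop edges in $G^*$ is $O(m_2^2/N)=o(1)$, so assume there are none. Call each loop and each double edge a *defect*, and order its two ends. For each defect, sample an independent uniform half-edge.

When a rule first selects an edge of a defect, use the sampled half-edge to specify the other edge and its orientation. Resample if it lies in the selected edge. Use fresh randomness for all other switchings. This realizes the process for either rule.

The sample for a defect with ends $u,v$ specifies an oriented edge of $G^*$, with ends $x,y$ say, and proposes the new vertex pairs $ux$ and $vy$. Suppose the following conditions hold.

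- The specified edges are distinct and are not bad.
- The proposed pairs are distinct, are not loops, and are not edges of $G^*$.

Then either rule treats each defect exactly once, and both produce the same simple graph.

Let $t_u$ be the number of defect ends at $u$, so $t_u\le d_u$. Let $\mathcal N(u)$ consist of $u$ and its neighbours in $G^*$. Given $G^*$, the probability that a condition fails is at most a constant times
$$\frac1N\Bigl(\sum_ut_u\Bigr)^2+\frac1N\sum_ut_u\sum_{x\in\mathcal N(u)}d_x+\frac\mu N\sum_ut_ud_u+\Bigl(\frac1N\sum_ut_ud_u\Bigr)^2.\tag{20}$$
The first term covers the first condition. The second covers proposed loops and existing edges. The last two cover the two ways in which pairs proposed by different defects can coincide.

A fixed set of $j\le3$ disjoint pairs of half-edges lies in $G^*$ with probability $O(N^{-j})$. Hence $\mathbb Et_u\lesssim d_u^2\mu/N$, and
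$$\mathbb E\sum_ut_u\lesssim\mu^2,\qquad \mathbb E\sum_ut_ud_u\lesssim\mu m_2,\qquad \mathbb E\sum_ut_u\sum_{x\in\mathcal N(u)}d_x\lesssim\mu^2m_2 .$$
Since $\mu^2\le m_2=o(\sqrt N)$, expression (20) tends to zero in probability. ∎

### Proof of Proposition 3

We use a version of [7, Example 3.7] with many hubs. Fix $k\ge2$ and put $\ell=(a/k)^{2/3}$. Take $k$ hubs of degree $\lfloor\sqrt{\ell N}\rfloor$, and give all other vertices degree one. As $N\to\infty$,
$$\Delta^2/N\to\ell,\qquad \mu\to1+k\ell,\qquad \sigma^2/\sqrt N\to a,\qquad m_2/\sqrt N\to a .$$

By the method of moments, the multiplicities between hubs and the numbers of loops at hubs in $G^*$ converge to independent Poisson variables. Their means are $\ell$ and $\ell/2$, respectively. Conditioning on simplicity shows that the number of edges between hubs in $G$ converges in law to
$$\operatorname{Bin}\Bigl(\tbinom k2,\ \frac{\ell}{1+\ell}\Bigr).$$

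The initial excess is bounded in probability, and all but $O(\sqrt N)$ edges join two leaves. So with probability $1-o(1)$, uniformly over rules, every switching uses an edge joining two leaves. Two hubs are then adjacent in $\widehat G$ exactly when they are adjacent in $G^*$. The corresponding limit for $\widehat G$ is therefore
$$\operatorname{Bin}\Bigl(\tbinom k2,\ 1-e^{-\ell}\Bigr).$$

As $k\to\infty$, both binomials are asymptotically normal, with variance asymptotic to $k^2\ell/2$. Their means differ by $(1+o(1))k^2\ell^2/4$, which is $a/\sqrt8+o(1)$ standard deviations. The event that the count exceeds the midpoint of the means thus has probabilities differing by $2\Phi(a/\sqrt{32})-1+o(1)$. Letting $k$ tend to infinity sufficiently slowly with $N$ proves the proposition. ∎
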